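\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\ssec}{\subsection}
\nc{\e}{\mathsf e}
\nc{\Bun}{\on{Bun}}
\nc{\BunBb}{\overline{\Bun}_B}
\nc{\IC}{\on{IC}}
\nc{\Eis}{\on{Eis}}
\nc{\Eisb}{\overline{\Eis}{}}
\nc{\sE}{\mathsf{Eis}_E}
\nc{\Def}{\on{Def}}
\nc{\Shv}{\on{Shv}}
\nc{\Rep}{\on{Rep}}
\nc{\Hom}{\on{Hom}}
\nc{\Inv}{\on{Inv}}
\nc{\Sym}{\on{Sym}}
\nc{\Tor}{\on{Tor}}
\nc{\Gr}{\on{Gr}}
\nc{\add}{\on{add}}
\nc{\Hk}{\on{H}}
\nc{\cG}{{\check G}}
\nc{\cB}{{\check B}}
\nc{\cT}{{\check T}}
\nc{\cN}{{\check N}}
\nc{\Lp}{\Lambda^{pos}}
\nc{\fO}{\mathfrak O}
\nc{\fU}{\mathfrak U}
\nc{\fF}{\mathfrak F}
\nc{\fo}{\mathfrak o}
\nc{\fpb}{\overline{\mathfrak p}}
\nc{\fqb}{\overline{\mathfrak q}}
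\nc{\CC}{\mathcal C}
\nc{\CF}{\mathcal F}
\nc{\CH}{\mathcal H}
\nc{\CJ}{\mathcal J}
\nc{\CL}{\mathcal L}
\nc{\CO}{\mathcal O}
\nc{\CP}{\mathcal P}
\nc{\CS}{\mathcal S}
\nc{\CV}{\mathcal V}
\nc{\bC}{\mathbf C}
\nc{\BD}{\mathbb D}
\nc{\BF}{\mathbb F}
\nc{\BO}{\mathbb O}
\nc{\pD}{{}^p\!D}

\begin{document}

\title[Eisenstein series with arbitrary coefficients]{Deformations of local systems and Eisenstein series with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

\ssec{}
The purpose of this paper is to prove Drinfeld's conjecture on Eisenstein series for sheaves with modular and integral coefficients, and to determine exactly when the compactified Eisenstein series are perverse. We begin by recalling the conjecture.

Let $X$ be a smooth projective curve and $G$ a reductive group, with Langlands dual group $\cG\supset\cB=\cT\cN$. A $\cT$-local system $E$ on $X$ gives two graded complexes on $\Bun_G$: the classical Eisenstein series $\Eis_!(E)$, and the compactified one $\Eisb(E)$ of \cite{BG1}. The second is a Hecke eigensheaf with eigenvalue $E$. Drinfeld suggested that the first is a family of eigensheaves, whose base is the space $\Def_E$ of $\cB$-local systems with $\cT$-part $E$, and that the second is its fiber at the split point.

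Braverman and Gaitsgory \cite{BG2} proved this when the coefficients form a field of characteristic $0$ and $E$ is {\it regular}, that is, no root of $\cG$ takes $E$ to the trivial local system. Their theorem has a strong form: both series are perverse sheaves, and the family has no higher $\Tor$'s at the split point.

\ssec{}
For coefficients of characteristic $0$, a derived form of the conjecture is now known for every $E$. It is explained in Gaitsgory's notes \cite{Ga}, developed by Raskin \cite{Ra}, and extended to all parabolic subgroups by F{\ae}rgeman and Hayash \cite{FH}; see also \cite{Ta}. These results are among the inputs of the proof of the geometric Langlands conjecture \cite{GLC}.

Less is known for coefficients of positive characteristic. Achar, Dhillon and Riche \cite{ADR} computed the stalks of the IC sheaf of Drinfeld's compactification when the characteristic is good for $G$. Hamann \cite{Ha} studied Eisenstein series with torsion coefficients on the Fargues--Fontaine curve, and proved perversity there for generic parameters. To our knowledge, the main theorem of \cite{BG2} has not been established with modular coefficients. Its proof uses the decomposition theorem and hard Lefschetz, both of which fail in that setting.

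\ssec{}
We prove the following, over any algebraically closed ground field and with no condition on the characteristic of the coefficients relative to $G$.

\begin{itemize}
\item Drinfeld's conjecture, including the Hecke property, holds for every $E$ (Theorems \ref{main} and \ref{Hecke}).
\item If $E$ is regular, it holds in the strong form of \cite{BG2}. If $E$ is not regular, then $\Eisb(E)$ is not perverse, so this range is optimal (Theorem \ref{perv}).
\item The conjecture also holds over $\mathbb Z_\ell$. If $E$ is residually regular, both series are torsion-free perverse sheaves (Theorem \ref{integral}).
\end{itemize}

This includes $\ell$-adic sheaves over arbitrary fields of positive characteristic, a case left aside in \cite{BG2}. We do not treat the irreducibility of the components of $\Eisb(E)$ for modular coefficients, nor deformations of $E$ that leave $\cB$.

\ssec{}
The main new ingredient is the proof of perversity. Delete from Drinfeld's compactification the locus where the $B$-structure degenerates at a fixed point $x\in X$. What remains is affine over a $G/B$-bundle on $\Bun_G$, so Artin's theorem bounds its contribution from below by $-\dim G/B$. On the other hand, the extension by zero of the IC sheaf from this open substack is a Koszul complex of IC sheaves, whose length is exactly $\dim G/B$. Comparing the two facts improves any uniform lower bound on the perverse degrees of $\Eisb(E)$, until the bound reaches $0$. For $GL_2$ this is a weak Lefschetz argument in the spirit of \cite{FL}.

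For the conjecture itself we follow the pattern of \cite{BG2,Ga,FH}: the symmetry of the IC sheaf found in \cite{FFKM} is Koszul dual to the required action. Here Lie algebras are replaced by group schemes, and purity by estimates in the usual t-structure.

\section{Background and overview}

\ssec{Notation and conventions}
Fix an algebraically closed field $k$, a smooth projective connected curve $X$ of genus $g$ over $k$, and a field of coefficients $\e$. We work in either of two contexts:
\begin{itemize}
\item[(a)] $k=\mathbb C$, the topology is the classical one, and $\e$ is arbitrary;
\item[(b)] the topology is \'etale, $\ell$ is a prime invertible in $k$, and $\e$ is algebraic over $\BF_\ell$ or over $\mathbb Q_\ell$. Tate twists are trivialized.
\end{itemize}
We write $\Shv(Y)$ for the ind-completion of the constructible derived $\infty$-category of a scheme $Y$, and extend it to stacks by descent. Functors and tensor products are derived. The symbols $D^{\leq n}$ and $\pD^{\leq n}$ refer to the usual and the perverse t-structure, and $\BD$ is Verdier duality.

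A {\it sheaf} is a constructible complex in degree $0$ for the usual t-structure. A {\it cosheaf} is the Verdier dual of a sheaf. We regard local systems on the Cartesian powers of $X$ as cosheaves by tensoring with the dualizing complex $\omega$; their tensor product then becomes the $!$-tensor product. A complex is {\it filtered by} given objects if over every quasi-compact open substack it is a finite iterated extension of them.

As in \cite{BG2}, $G$ is connected reductive with simply connected derived group. Fix $T\subset B\subset G$. Let $\Lambda$ be the coweight lattice, $\Phi^+$ the set of positive coroots, $\alpha_i$ the simple coroots and $\Lp$ the monoid they span. Let $2\rho$ be the sum of the positive roots, and put
$$|\lambda|=\langle\rho,\lambda\rangle,\qquad d=|\Phi^+|=\dim G/B,\qquad \sigma=\sum_{\alpha\in\Phi^+}\alpha.$$
The dual group is split over $\e$, and $\Phi^+$ is the set of roots of $\cN$. Representations are finite-dimensional. ``Graded'' means $\Lambda$-graded, and a superscript indicates the weight.

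\ssec{Drinfeld's compactifications}
The stack $\BunBb^\mu$ classifies a $G$-bundle $\CP_G$, a $T$-bundle $\CP_T$ of degree $\mu$, and injections of coherent sheaves $\CL^\chi_{\CP_T}\to V^\chi_{\CP_G}$ satisfying the Pl\"ucker relations. Here $\chi$ runs over the dominant weights and $V^\chi$ is the Weyl module. We write $\fpb$ and $\fqb$ for the projections to $\Bun_G$ and $\Bun_T$. The map $\fpb$ is representable and proper on each $\BunBb^\mu$ \cite[Sect.~1.2]{BG1}.

The open embedding $\jmath:\Bun_B^\mu\to\BunBb^\mu$ is affine (\cite[Proposition 3.3.1]{FGV}, \cite[Sect.~1.2]{BG2}). Its source is smooth and connected, of dimension $(g-1)\dim B-\langle2\rho,\mu\rangle$. We thus have two graded perverse sheaves
$$\IC^\mu=\IC_{\BunBb^\mu},\qquad \CJ^\mu=\jmath_!(\IC_{\Bun_B^\mu}).$$

For $\lambda=\sum n_i\alpha_i\in\Lp$, let $X^\lambda=\prod X^{(n_i)}$ be the scheme of $\Lp$-valued divisors of degree $\lambda$. Replacing $\CP_T$ by $\CP_T(-D)$ defines a finite map $X^\lambda\times\BunBb^{\mu+\lambda}\to\BunBb^\mu$. The substacks $X^\lambda\times\Bun_B^{\mu+\lambda}$ form a stratification, and $D$ is called the {\it defect}. Let $\imath$ be the map from the disjoint union of the strata. For a complex $K$ on $X^\lambda$ we abbreviate
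$$\langle K\rangle=K\boxtimes\IC_{\Bun_B}.$$

Direct image under addition of divisors makes $\CC=\prod_\lambda\Shv(X^\lambda)$ a symmetric monoidal category. We denote the operation by $\star$ and give $X^\lambda$ the weight $-\lambda$. By the finite maps above, $\CC$ acts on graded complexes on $\BunBb$. This action, also denoted $\star$, commutes with $\imath^*$ and $\imath^!$.

\ssec{Eisenstein series}
Let $E$ be a $\cT$-local system on $X$. For $\nu\in\Lambda$ let $E^\nu$ be the associated local system of rank one. We call $E$ {\it regular} if $E^\alpha$ is non-trivial for all $\alpha\in\Phi^+$. Let $\CS(E)$ be the multiplicative local system on $\Bun_T$ whose pull-back under $(\CP_T,x)\mapsto\CP_T(\nu x)$ is $\CS(E)\boxtimes E^\nu$. Put
$$\sE(\CF)=\fpb_!\bigl(\CF\otimes\fqb^*\CS(E)\bigr),\qquad \Eis_!(E)=\sE(\CJ),\qquad \Eisb(E)=\sE(\IC).$$

Let $E^{[-\lambda]}$ be the pull-back of $\CS(E)$ to $X^\lambda$ under $D\mapsto\CO(-D)$. The formula
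$$\Gamma_E(K)^{-\lambda}=R\Gamma\bigl(X^\lambda,K^{-\lambda}\otimes E^{[-\lambda]}\bigr)$$
defines a symmetric monoidal functor from $\CC$ to graded complexes of vector spaces. By the K\"unneth formula, $\sE$ is a functor of module categories:
\begin{equation}\label{linear}
\sE(K\star\CF)\simeq\Gamma_E(K)\otimes\sE(\CF).
\end{equation}

\ssec{The space of deformations}
An {\it algebra} will mean a commutative ($\mathbb E_\infty$) algebra in graded complexes of vector spaces. It is {\it connected} if its weights lie in $-\Lp$ and its component of weight $0$ is $\e$.

For an algebra $A$, let $\Def_E(A)$ be the space of the following data:
\begin{itemize}
\item an exact $\e$-linear symmetric monoidal functor from $D^b(\Rep\cB)$ to graded $A$-modules in $\Shv(X)$;
\item an identification of its restriction along $\cB\to\cT$ with $V\mapsto A\otimes V_E$.
\end{itemize}
If $A=A_0[\Lambda]$ for an ordinary ring $A_0$, this is the groupoid of $\cB$-local systems over $A_0$ with $\cT$-part $E$. For regular $E$, its completion at the split point is the formal scheme of \cite[Sect.~1.6]{BG2}.

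\ssec{The main results}
The first two theorems make no assumption on $E$.

\begin{thm}\label{main}\hfill

\noindent{\em(1)} The functor $\Def_E$ is corepresented by a connected algebra $R_E$.

\noindent{\em(2)} The algebra $R_E$ acts canonically on $\Eis_!(E)$, and
$$\e\underset{R_E}\otimes\Eis_!(E)\simeq\Eisb(E).$$
\end{thm}

For $V\in\Rep(\cG)$, let $V_{univ}$ be the value on $V$ of the universal point of $\Def_E$. It is a local system of $R_E$-modules on $X$. Let $\Hk_V$ be the Hecke functor from $\Shv(\Bun_G)$ to $\Shv(X\times\Bun_G)$, normalized as in Sect.~\ref{Hecke conv}.

\begin{thm}\label{Hecke}
There are isomorphisms of graded $R_E$-modules
$$\Hk_V(\Eis_!(E))\simeq V_{univ}\underset{R_E}\boxtimes\Eis_!(E),$$
natural in $V$, and compatible with tensor products and with permutation of points.
\end{thm}

The third theorem says when these are statements about perverse sheaves.

\begin{thm}\label{perv}\hfill

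\noindent{\em(1)} Let $E$ be regular. Then $R_E$ is a polynomial algebra in $d(2g-2)$ variables, placed in degree $0$. All $\Eis_!^\mu(E)$ and $\Eisb^\mu(E)$ are perverse, and $\Tor_i^{R_E}(\e,\Eis_!(E))=0$ for $i>0$.

\noindent{\em(2)} Let $E^\alpha$ be trivial for some $\alpha\in\Phi^+$. Then $\Eisb^{-n\alpha}(E)$ is not perverse for any sufficiently large $n$.
\end{thm}

\ssec{}
The paper is organized as follows. In Sect.~\ref{GL2} we illustrate the proof of perversity for $GL_2$. In Sect.~\ref{IC} we construct a bialgebra $\fO\in\CC$ that coacts on $\IC$ with invariants $\CJ$. In Sect.~\ref{Hecke sect} we use the Hecke functors to identify $\fO$ in terms of $\cN$. Theorems \ref{main} and \ref{Hecke} are deduced in Sect.~\ref{deform}. The two parts of Theorem \ref{perv} occupy Sects.~\ref{reg} and \ref{nonreg}, and Sect.~\ref{int} deals with integral coefficients.

\section{The case of $GL_2$}\label{GL2}

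This section is not used later, but it shows the mechanism behind Theorem \ref{perv}(1).

For $G=GL_2$ the stack $\BunBb^\mu$ is smooth. Fix $x\in X$. The locus where $x$ lies in the defect is a copy of $\BunBb^{\mu+\alpha}$, of codimension $2$. Let $\CJ_x^\mu$ be the extension by zero of $\IC^\mu$ from its complement. We get a triangle
$$\Eisb^{\mu+\alpha}(E)[1]\to\sE(\CJ^\mu_x)\to\Eisb^\mu(E).$$
The complement is affine over the $\mathbb P^1$-bundle of lines in the fiber at $x$, so the middle term lies in $\pD^{\geq-1}$.

Suppose that all $\Eisb^\mu(E)$ lie in $\pD^{\geq-b}$. The triangle shows that they all lie in $\pD^{\geq\min(0,2-b)}$. Iterating, they lie in $\pD^{\geq0}$, and Verdier duality gives the opposite bound. Regularity serves only to provide the initial $b$.

\section{Structure of the intersection cohomology sheaf}\label{IC}

\ssec{Zastava spaces}
Let $\pi:Z^\lambda\to X^\lambda$ be the Zastava space, of dimension $2|\lambda|$, with its section $s$. Write $S^\nu$ and $S_-^\nu$ for the orbits through $t^\nu$ in the affine Grassmannian $\Gr$ of the loop groups of the positive and negative unipotent subgroups. We use the following geometric facts from \cite[Sects.~2, 3, 5]{BFGM}; see also \cite[Sects.~4, 5]{ADR}.

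\begin{itemize}
\item[(Z1)] An action of $\mathbb G_m$ contracts $Z^\lambda$ onto $s(X^\lambda)$, so $s^!\simeq\pi_!$ on equivariant complexes.
\item[(Z2)] The spaces $Z^\lambda$ factorize over divisors with disjoint supports. Near the main diagonal $\Delta:X\to X^\lambda$ they are \'etale-locally independent of the curve.
\item[(Z3)] The fiber $\pi^{-1}(\lambda x)$ is the union of the varieties $S^{\lambda'}\cap S^0_-$ for $0\leq\lambda'\leq\lambda$, on which the defect is $(\lambda-\lambda')x$. Such a variety has pure dimension $|\lambda'|$, and it has $\dim\CO(\cN)^{-\lambda'}$ irreducible components.
\item[(Z4)] $Z^{n\alpha_i}$ is a vector bundle of rank $n$ over $X^{(n)}$, and $s$ is its zero section.
\end{itemize}

Put
$$\fU^\lambda=s^!\IC_{Z^\lambda},\qquad\fO^{-\lambda}=s^*\IC_{Z^\lambda}=\BD(\fU^\lambda).$$
By (Z2) these complexes factorize. They are lisse along the main diagonal, as one sees from translations on $\mathbb A^1$. Hence they are lisse along all the diagonal strata of $X^\lambda$.

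\begin{prop}\label{U sheaf}
The complex $\fU^\lambda$ is a sheaf, and its stalk at $\lambda x$ has dimension $\dim\CO(\cN)^{-\lambda}$. For $\lambda\neq0$ we have $\fO^{-\lambda}\in D^{\leq-2}\cap\pD^{\leq-1}$.
\end{prop}

\begin{proof}
For $\lambda\neq0$, the definition of the IC sheaf gives $\fO^{-\lambda}\in\pD^{\leq-1}$. Since $\fO^{-\lambda}$ is lisse along the main diagonal, its stalks there lie in degrees $\leq-2$. By factorization, its stalks on a diagonal stratum of dimension $m$ lie in degrees $\leq-2m$. Dually, the $!$-restriction of $\fU^\lambda$ to each stratum lies in $D^{\geq0}$. Hence $\fU^\lambda\in D^{\geq0}$.

By (Z1), the stalk of $\fU^\lambda$ at $\lambda x$ is $R\Gamma_c(\pi^{-1}(\lambda x),\IC_{Z^\lambda})$. We compute it using (Z3). For $\lambda'\neq\lambda$, the stalks of $\IC_{Z^\lambda}$ on $S^{\lambda'}\cap S_-^0$ lie in degrees $\leq-2|\lambda'|-2$, so this piece contributes in degrees $\leq-2$. The open piece contributes $R\Gamma_c(S^\lambda\cap S^0_-,\e)[2|\lambda|]$. This lies in degrees $\leq0$, and its $H^0$ has the asserted dimension. Factorization takes care of the other stalks.
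\end{proof}

\ssec{Locality}\label{locality}
The passage from $Z^\lambda$ to $\BunBb$ is the one in \cite[Sect.~3]{BFGM} and \cite[proof of Proposition 4.4]{BG2}. It does not involve the coefficients, and we recall it briefly.

If $\mu+\lambda$ is sufficiently dominant, then $\BunBb^\mu$ has a smooth chart along the stratum of defect $\lambda$ which is a twisted product of $Z^\lambda$ and $\Bun_T^{\mu+\lambda}$. The twist is by a connected group that fixes $s(X^\lambda)$ pointwise. The preimage of the stratum is $X^\lambda\times\Bun_T^{\mu+\lambda}$, and it maps onto the stratum with connected fibers. An arbitrary $\mu$ is reduced to this case by modifying the $B$-bundle at an auxiliary point outside the defect. Such modifications commute with each other and preserve the defect, and they are correspondences whose two projections are smooth with connected fibers. Pull-back along such maps is fully faithful on sheaves. So Proposition \ref{U sheaf} gives
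\begin{equation}\label{strata}
\imath^!\IC\simeq\langle\fU\rangle,\qquad\imath^*\IC\simeq\langle\fO\rangle.
\end{equation}

We also need to allow poles. For a finite set $I$, let ${}_I\BunBb$ be the ind-stack over $X^I$ in which the Pl\"ucker maps may have poles at the marked points $x_i$. Let ${}_IX^\nu$ classify marked points together with a $\Lambda$-valued divisor of degree $\nu$ that is anti-effective away from them. The strata of ${}_I\BunBb^\mu$ are the ${}_IX^\nu\times\Bun_B^{\mu-\nu}$. The notations $\imath$, $\star$ and $\langle K\rangle$ extend to this setting, and our complexes on ${}_IX^\nu$ will have support of finite type.

The same charts exist for these stacks and for the Hecke stacks over them, compatibly with $\star$. Consequently, a morphism that is specified by a uniqueness property local in the smooth topology can be computed on Zastava spaces. It is then independent of $\mu$, and it factorizes over divisors with disjoint supports. We refer to this principle as {\it locality}. The next lemma supplies the uniqueness property.

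\begin{lem}\label{Hom}
Let $\CH$ be a complex on ${}_I\BunBb$ such that $\imath^*\CH$ is filtered by objects $\langle K\rangle$ with $K$ a cosheaf. Let $K'$ be a cosheaf. Then $R\Hom(\CH,K'\star\IC)$ lies in degrees $\geq0$, and
$$\Hom(\CH,K'\star\IC)\simeq\Hom(\imath^*\CH,\langle K'\rangle).$$
The same holds after any smooth base change.
\end{lem}

\begin{proof}
By \eqref{strata}, the fiber of the map $K'\star\IC\to\imath_*\langle K'\rangle$ is filtered by the $\imath_*\langle K'\star\fU^\lambda\rangle$ with $\lambda\neq0$. By adjunction and duality, it suffices to bound
$$R\Hom\bigl(\langle\BD K'\star\fO^{-\lambda}\rangle,\langle\BD K\rangle\bigr).$$
Here $\BD K$ and $\BD K'$ are sheaves. So this complex lies in degrees $\geq0$ for $\lambda=0$. By Proposition \ref{U sheaf} it lies in degrees $\geq2$ for $\lambda\neq0$.
\end{proof}

Cosheaves are stable under $\star$, and $\imath^*(K\star\IC)=\langle K\star\fO\rangle$. So the objects $K\star\IC$, for $K$ a cosheaf, span an ordinary category, in which
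\begin{equation}\label{Kleisli}
\Hom(K\star\IC,K'\star\IC)=\Hom(K\star\fO,K').
\end{equation}
In particular, the structures built below require no higher coherence data.

\begin{lem}\label{extend}
Let $K$ be a cosheaf on a scheme $S$, and $K'$ a cosheaf on $S\times X^\lambda$. Let $Y\subset S\times X^\lambda$ be a closed subset that contains no set of the form $\{y\}\times(\text{a diagonal stratum})$. Then every map $K\boxtimes\fO^{-\lambda}\to K'$ defined off $Y$ extends uniquely over $Y$.
\end{lem}

\begin{proof}
By duality, it suffices to show that the $!$-restriction of $\BD K\boxtimes\fU^\lambda$ to $Y$ lies in $D^{\geq2}$. Stratify $S$ by smooth subschemes along which $K$ is lisse. On a product of two strata, the $!$-restriction of the sheaf $\BD K\boxtimes\fU^\lambda$ is a lisse complex in $D^{\geq0}$, and $Y$ has positive codimension. The claim follows from cohomological purity.
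\end{proof}

\ssec{The coaction}
By Lemma \ref{extend}, the factorization isomorphisms extend uniquely to maps $\fO^{-\lambda}\boxtimes\fO^{-\lambda'}\to\add^!\fO^{-\lambda-\lambda'}$. By uniqueness, these make $\fO$ a commutative algebra in $\CC$.

Under \eqref{Kleisli}, the identity of $\fO$ corresponds to a map
$$c:\IC\to\fO\star\IC.$$
This is the dual of the map of \cite{FFKM}. Applying $\imath^*$ to $c$ gives a coproduct $\fO\to\fO\star\fO$, which is independent of $\mu$ by locality. It follows formally from \eqref{Kleisli} that the coproduct is coassociative and counital and that $c$ is a coaction. Since $\star$ is symmetric, we may order the factors so that $c$ is a right coaction.

By locality the coproduct factorizes, so by Lemma \ref{extend} it is multiplicative. Thus $\fO$ is a commutative bialgebra, and its comodules have a tensor product.

For a comodule $M$, let $\Inv(M)$ be the totalization of the cobar construction. For $M=\IC$ the normalized cobar complex is finite over each quasi-compact open substack.

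\begin{prop}\label{Inv}
There is a canonical isomorphism $\CJ\simeq\Inv(\IC)$.
\end{prop}

\begin{proof}
By construction, $\imath^*\IC$ is the regular comodule $\langle\fO\rangle$. Hence $\imath^*\Inv(\IC)$ is $\IC_{\Bun_B}$ on the open stratum and zero on all the others.
\end{proof}

\section{The Hecke property of the IC sheaf}\label{Hecke sect}

\ssec{}\label{Hecke conv}
We use the geometric Satake equivalence with coefficients in $\e$ \cite{MV}. Composing it with an automorphism of $\cG$ that inverts $\cT$, we normalize it so that the sheaf $\CS_V$ attached to $V$ satisfies
$$R\Gamma_c(S^{-\nu},\CS_V)=V(\nu)[\langle2\rho,\nu\rangle].$$
For $V\in\Rep(\cG^I)$, the Hecke functor $\Hk_V$ takes values over $X^I$. It integrates against $\CS_V$ over the modifications of a given bundle, and it is shifted so that the trivial representation gives $\CF\mapsto\omega_{X^I}\boxtimes\CF$.

These functors lift to Drinfeld's compactifications with poles, where they do not change $\CP_T$ \cite[Sects.~3, 4]{BG1}. The lifts commute with $\star$ and with $\sE$. Moreover, $\BD\circ\Hk_V\simeq\Hk_{V'}\circ\BD[-2|I|]$, where $\CS_{V'}=\BD\CS_V$.

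For $\nu_I=(\nu_i)\in\Lambda^I$, let $\delta^{\nu_I}$ be the direct image of $\omega_{X^I}$ under the section $(x_i)\mapsto\sum\nu_ix_i$. Put
$$\delta_V=\bigoplus_{\nu_I}V(\nu_I)\otimes\delta^{\nu_I}.$$
Consider a $B$-bundle whose Pl\"ucker maps have been given a pole $\nu x$. The modifications at $x$ for which these maps are regular with defect $\lambda x$ form the orbit $S^{-\nu-\lambda}$. So base change and the description of the weight functors in \cite{MV} give
\begin{equation}\label{weights}
\imath^*\Hk_V(\CJ)\simeq\langle\delta_V\rangle,
\end{equation}
compatibly with fusion.

\begin{prop}\label{IC Hecke}
There is a unique map $h_V:\Hk_V(\IC)\to\delta_V\star\IC$ for which the composition
$$\imath^*\Hk_V(\CJ)\to\imath^*\Hk_V(\IC)\to\langle\delta_V\star\fO\rangle\to\langle\delta_V\rangle$$
equals \eqref{weights}. It is an isomorphism. These maps are compatible with permutations of $I$, with restriction to diagonals, and with composition of Hecke functors.
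\end{prop}

For coefficients of characteristic $0$ this is the main geometric result of \cite[Sect.~3]{BG1}.

\begin{proof}
The sheaf $\IC$ is filtered by the $\fO^{-\lambda}\star\CJ$. Hence $\imath^*\Hk_V(\IC)$ is filtered by the $\langle\fO^{-\lambda}\star\delta_V\rangle$, and the term with $\lambda=0$ is a subobject. The complex $\delta_V$ sits in degree $-2|I|$, while $\fO^{-\lambda}\star\delta_V\in D^{\leq-2|I|-2}$ for $\lambda\neq0$. So \eqref{weights} extends uniquely to $\imath^*\Hk_V(\IC)$, and Lemma \ref{Hom} gives $h_V$.

The same filtration shows that $\Hk_V(\IC)[-|I|]\in\pD^{\leq0}$. Applying this also to $V'$, we see that $\Hk_V(\IC)[-|I|]$ is perverse. The perverse sheaf $(\delta_V\star\IC)[-|I|]$ is semisimple, with isotypic components indexed by the $\nu_I$. By its defining property, $h_V$ is surjective onto each of them, so it is surjective.

The restriction of the kernel to any stratum has zero class in the Grothendieck group, by the filtration above. On a stratum that is open in the support of the kernel, this restriction is perverse. So the kernel vanishes.

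Compatibility with permutations and diagonals follows from uniqueness. It remains to compare $h_{V\boxtimes W}$ with $(1\star h_W)\circ\Hk_W(h_V)$. Up to shift, they are maps between semisimple perverse sheaves all of whose summands dominate the space of marked points. So we may assume that the marked points are distinct, and then the two maps agree by locality.
\end{proof}

\ssec{}
Let $I$ have one element, and put $O=\Delta^!\fO$. This is a graded local system of commutative bialgebras on $X$.

Transporting $\Hk_V(c)$ through $h_V$, we get a coaction $c_V$ of $\fO$ on $\delta_V\star\IC$. By \eqref{Kleisli},
$$c_V=(\tau_V\star1)\circ(1\star c)$$
for a unique endomorphism $\tau_V$ of $\delta_V\star\fO$. By locality, $\tau_V$ is the identity on the part of a divisor that lies away from the marked point. By Lemma \ref{extend} it is therefore $\fO$-linear. So it is determined by its restriction $\gamma_V:\delta_V\to\delta_V\star\fO$, which amounts to a map of graded local systems
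$$\gamma_V:V\to V\otimes O.$$
Thus $c_V$ is the tensor product of $\gamma_V$ and $c$. Since $c_V$ is a coaction, so is $\gamma_V$.

The compatibilities of Proposition \ref{IC Hecke} show that $\tau_{V\otimes W}$ is the composition of $\tau_V$ and $\tau_W$. In other words, $\gamma_{V\otimes W}$ is the tensor product of $\gamma_V$ and $\gamma_W$. By Tannakian formalism, the $\gamma_V$ define a point of $\cG(O)$. This point acts on every $V$ by the identity plus terms that strictly raise the weight, so it lies in $\cN(O)$. We obtain a map of graded bialgebras
$$\phi:\CO(\cN)\otimes\omega_X\to O.$$

\begin{thm}\label{ident}
The map $\phi$ is an isomorphism.
\end{thm}

We deduce the theorem from the following lemma, which is proved afterwards.

\begin{lem}\label{simple}
The map $\phi$ is non-zero in weight $-\alpha_i$ for every $i$.
\end{lem}

By (Z4) we have $\fO^{-n\alpha_i}\simeq\omega_{X^{(n)}}$, so the algebra $\bigoplus_nO^{-n\alpha_i}$ is polynomial on one generator. The lemma then shows that $\phi$ is an isomorphism in all the weights $-n\alpha_i$.

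The graded dual of a fiber of $\phi$ is a homomorphism into the distribution algebra of $\cN$. By the above, its image contains all divided powers of the simple root vectors. These generate the distribution algebra in every characteristic \cite[II.1.12]{Ja}. So $\phi$ is injective, and it is bijective by the dimension count in Proposition \ref{U sheaf}. This proves Theorem \ref{ident}.

\ssec{Proof of Lemma \ref{simple}}
Fix the marked point $x$. Choose $\eta$ so that both $\eta$ and $\nu=\eta-\alpha_i$ are dominant. Let $\CS'$ be the perverse $!$-extension of the constant perverse sheaf on the spherical orbit through $t^{-\eta}$, and define $V$ by $\CS_V=\BD\CS'$. Then $V$ has the Weyl character of highest weight $\eta$, so $V(\nu)\neq0$.

Suppose that $\phi$ vanishes in weight $-\alpha_i$. In the support of $\Hk_V(\CJ^\mu)$, consider the open substack where the divisor is $\eta x$ or $\eta x-\alpha_ix'$ with $x'\in X$. By Proposition \ref{Inv}, over this substack $\Hk_V(\CJ^\mu)$ is the fiber of the component of weight $-\alpha_i$ of $c_V$. On the summand $V(\nu)\otimes\delta^\nu\star\IC$ this component is given by $\gamma_V$, so it vanishes. Hence that summand splits off from $\Hk_V(\CJ^\mu)$.

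Dualizing, we find that at any point $y$ of $\{\nu x\}\times\Bun_B^{\mu-\nu}$,
\begin{equation}\label{stalk}
\Hk_{V'}(\jmath_*\IC_{\Bun^\mu_B})_y\ \text{ has non-zero cohomology in degree }-\dim\Bun_B^{\mu-\nu}.
\end{equation}
We compute this stalk directly, taking $\mu$ sufficiently dominant and $y$ a split $B$-bundle.

The stalk is the cohomology of $\CS'\otimes\jmath_*\IC_{\Bun_B^\mu}$ on the intersection of $\overline{S^{-\nu}}$ with the support of $\CS'$. This intersection is the projective line $P=\overline{S^{-\nu}}\cap\overline{S_-^{-\eta}}$ joining $t^{-\nu}$ to $t^{-\eta}$. The defect is $\alpha_ix$ at $t^{-\eta}$ and zero elsewhere on $P$.

In the chart of Sect.~\ref{locality}, the curve $P-\{t^{-\nu}\}$ is a fiber of the line bundle $Z^{\alpha_i}\to X$, and $\Bun_B$ corresponds to the complement of the zero section. So $\jmath_*\IC_{\Bun_B^\mu}$ restricts on $P$ to the $*$-extension of a constant complex from $P-\{t^{-\eta}\}$. As $\CS'$ is lisse near $t^{-\eta}$, the stalk equals
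$$R\Gamma(P-\{t^{-\eta}\},\CS')[\dim\Bun_B^\mu]\simeq\CS'_{t^{-\nu}}[\dim\Bun_B^\mu].$$
The last isomorphism holds because $T$ contracts this affine line to $t^{-\nu}$.

Thus \eqref{stalk} says that $\CS'_{t^{-\nu}}$ has cohomology in degree $-\langle2\rho,\nu\rangle$. But $t^{-\nu}$ lies in a boundary orbit of dimension $\langle2\rho,\nu\rangle$, and $\CS'$ has no quotient supported on the boundary. This is a contradiction. \qed

\section{Deforming local systems}\label{deform}

\ssec{}
Call a graded object $M$ {\it bounded} if, for each $\mu$, only finitely many of the $M^{\mu+\lambda}$ with $\lambda\in\Lp$ are non-zero. Both Eisenstein series are bounded over any quasi-compact open substack of $\Bun_G$, because there the degrees of the invertible subsheaves of $V^\chi_{\CP_G}$ are bounded above. We recall the usual Koszul duality for such objects.

\begin{lem}\label{Koszul}
Let $R$ be a connected algebra and $\fo=\e\otimes_R\e$. In any presentable stable $\e$-linear category, $M\mapsto M'=\e\otimes_RM$ is an equivalence from bounded $R$-modules to bounded $\fo$-comodules, with inverse $\Inv$. It is compatible with tensor products and with extension of scalars.

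Moreover, $M'{}^\mu$ is filtered by the $\fo^{-\lambda}\otimes M^{\mu+\lambda}$. Likewise, $M^\mu$ is filtered by the $R^{-\lambda}\otimes M'{}^{\mu+\lambda}$, with larger $\lambda$ occurring as subobjects.
\end{lem}

\begin{proof}
Fix a subset of $\Lambda$ that is stable under subtracting $\Lp$ and meets each $\mu+\Lp$ in a finite set. Consider modules with weights in this subset. On them the functor is conservative, as one sees by looking at a maximal weight. In each weight the normalized bar complex is finite, so the functor commutes with limits. Now apply the Barr--Beck theorem. The filtrations come from filtering $M$ and $M'$ by weight.
\end{proof}

\ssec{}
The functor $\Delta^!$, from $\CC$ to graded complexes on $X$, is symmetric monoidal. For a connected algebra $A$, let $\fF(A)$ be the commutative algebra in $\CC$ that is universal among those receiving a map of algebras $A\otimes\omega_X\to\Delta^!\fF(A)$. It exists by the adjoint functor theorem, and $\fF$ preserves colimits. This is the commutative factorization algebra of \cite{BD,GL}, in its graded form.

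\begin{lem}\label{F}
Let $\mathfrak A$ be a commutative algebra in $\CC$ which is lisse along the diagonal strata, and whose product is an isomorphism over divisors with disjoint supports. Then an isomorphism of algebras $A\otimes\omega_X\simeq\Delta^!\mathfrak A$ induces an isomorphism $\fF(A)\simeq\mathfrak A$.
\end{lem}

\begin{proof}
We claim that the $!$-restrictions of $\fF(A)$ to the strata are colimits of lisse complexes, and that the product identifies $\bigotimes_jA^{-\lambda_j}$ with the $!$-stalk at $\sum\lambda_jx_j$. Both properties are stable under sifted colimits. So we may assume that $A$ is free on a complex $M$ with non-zero weights. Then $\fF(A)$ is the free algebra on $\Delta_!(M\otimes\omega_X)$, and the first property is clear.

For a finite set $S\subset X$, consider the sum of the $!$-stalks at all divisors supported in $S$. This is a continuous symmetric monoidal functor on $\CC$, and it sends $\Delta_!(M\otimes\omega_X)$ to $M^{\oplus S}$. Hence it sends $\fF(A)$ to $A^{\otimes S}$, which proves the claim.

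So $\fF(A)\to\mathfrak A$ is an isomorphism on all $!$-stalks. These detect isomorphisms between colimits of lisse complexes, since the t-structure on $\Shv$ is separated by finiteness of cohomological dimension.
\end{proof}

By Theorem \ref{ident} we obtain an isomorphism of bialgebras
\begin{equation}\label{O is F}
\fO\simeq\fF(\CO(\cN)).
\end{equation}
For the root subgroup attached to $\alpha$, the lemma identifies $\fF(\CO(\mathbb G_a))$ with $\fO_\alpha=\bigoplus_n\omega_{X^{(n)}}$, where $X^{(n)}$ is mapped to $X^{n\alpha}$ by $D\mapsto\alpha\cdot D$. As a scheme, $\cN$ is the product of its root subgroups. Hence, as an algebra,
\begin{equation}\label{PBW}
\fO\simeq\underset{\alpha\in\Phi^+}\star\fO_\alpha.
\end{equation}

\ssec{Proof of Theorem \ref{main}}
Let $\bC(\cN)=R\Gamma(\cN,\e)$ be the cohomology of the algebraic group $\cN$. It is a connected algebra, with $\e\otimes_{\bC(\cN)}\e\simeq\CO(\cN)$. Put
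$$\Omega=\fF(\bC(\cN)),\qquad R_E=\Gamma_E(\Omega).$$

The category $D^b(\Rep\cB)$ is generated by characters. So the functor $R\Gamma(\cN,-)$ identifies it, as a symmetric monoidal category under $D^b(\Rep\cT)$, with the category of perfect graded $\bC(\cN)$-modules. Therefore $\Def_E(A)$ is the space of maps of algebras $\bC(\cN)_E\to A\otimes\omega_X$ on $X$.

The right adjoint of $\Gamma_E$ sends $A$ to the object with components $A^{-\lambda}\otimes\omega_{X^\lambda}\otimes(E^{[-\lambda]})^{-1}$. By the definition of $\fF$, the space above is thus the space of maps $R_E\to A$. This proves (1).

The functor $A\mapsto\Gamma_E(\fF(A))$ preserves colimits of algebras. So \eqref{O is F} gives an isomorphism of bialgebras
$$\fo_E:=\e\underset{R_E}\otimes\e\simeq\Gamma_E(\fO).$$
By \eqref{linear}, the coaction $c$ makes $\Eisb(E)$ an $\fo_E$-comodule. By Proposition \ref{Inv} its invariants are $\Eis_!(E)$, since the cobar complex is finite in each weight over each quasi-compact open substack of $\Bun_G$. Lemma \ref{Koszul}, applied over these open substacks, gives (2). \qed

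\ssec{Proof of Theorem \ref{Hecke}}
The map $h_V$ is an isomorphism of $\fO$-comodules, where $\delta_V\star\IC$ carries the tensor product coaction. Applying $\sE$, we get an isomorphism of $\fo_E$-comodules
\begin{equation}\label{Hecke down}
\Hk_V(\Eisb(E))\simeq V_E\boxtimes\Eisb(E).
\end{equation}
By the definition of $\phi$, the coaction on $V_E$ comes from the action of $\cN$ on $V$ through the map $\CO(\cN)_E\to\fo_E\otimes\omega_X$. This map is the bar construction of the universal map $\bC(\cN)_E\to R_E\otimes\omega_X$.

Lemma \ref{Koszul} for $\bC(\cN)$ takes the module $R\Gamma(\cN,V)$ to the comodule $V$. By extension of scalars, the same lemma for $R_E$ takes $V_{univ}$ to $V_E$. So the two sides of \eqref{Hecke down} correspond to the two sides of the required isomorphism. The compatibilities follow from those of Proposition \ref{IC Hecke}, since all our constructions are functorial and respect tensor products. \qed

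\section{Regularity implies perversity}\label{reg}

\ssec{The algebra $R_E$}\label{poly}
Let $E$ be regular. For a non-trivial local system $L$ of rank one on $X$, the symmetric K\"unneth formula \cite[XVII, 5.5.21]{SGA4} gives, in any characteristic,
$$R\Gamma(X^{(n)},L^{(n)})\simeq\textstyle\bigwedge^nH^1(X,L)[-n].$$
Put $m=d(2g-2)$. By \eqref{PBW}, we have $\dim H^{-j}(\fo_E)=\binom mj$ for all $j$.

In particular, the components of $\fo_E$ of non-zero weight lie in degrees $\leq-1$. The cobar complex then shows that $R_E$ lies in degrees $\leq0$. Put $R_0=H^0(R_E)$. The ring homomorphism
\begin{equation}\label{Tor}
H^{-\bullet}(\fo_E)\to\Tor_\bullet^{R_0}(\e,\e)
\end{equation}
is bijective in degree $1$ and surjective in degree $2$.

Thus $R_0$ is the quotient of a polynomial algebra in $m$ variables by an ideal $J$ contained in the square of the augmentation ideal $\mathfrak m$. The dimension of $\Tor_2$ is $\binom m2+\dim J/\mathfrak mJ$, so $J=0$. The target of \eqref{Tor} is then an exterior algebra on $\Tor_1$. Hence \eqref{Tor} is surjective, and it is bijective by dimension. Induction on the weight in the bar complex gives $R_E\simeq R_0$.

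\ssec{}
Fix $x\in X$. Let $\jmath_x$ be the embedding of the open substack of $\BunBb$ where the defect does not contain $x$, and put $\CJ_x=\jmath_{x!}\jmath_x^*\IC$. Let $\IC^\mu_{\lambda x}$ be the direct image of $\IC^{\mu+\lambda}$ under the closed embedding that adds $\lambda x$ to the defect. Then $\sE(\IC^\mu_{\lambda x})\simeq\Eisb^{\mu+\lambda}(E)$.

The proof of perversity rests on two propositions, neither of which assumes that $E$ is regular.

\begin{prop}\label{Artin}
If $\CF$ is a perverse sheaf on the source of $\jmath_x$, then $\sE(\jmath_{x!}\CF)\in\pD^{\geq-d}$.
\end{prop}

\begin{prop}\label{length}
There is a triangle
$$\IC^\mu_{\sigma x}[d]\to\CJ^\mu_x\to\mathcal Q^\mu,$$
in which $\mathcal Q^\mu$ is filtered by objects $\IC^\mu_{\lambda x}[n]$ with $n\leq d-1$.
\end{prop}

Let us first deduce Theorem \ref{perv}(1) from them.

The perverse sheaf $\CJ$ is extended by zero from the source of $\jmath_x$, so $\Eis_!^\mu(E)\in\pD^{\geq-d}$ for all $\mu$. By Lemma \ref{Koszul}, $\Eisb^\mu(E)$ is filtered by the $\fo_E^{-\lambda}\otimes\Eis_!^{\mu+\lambda}(E)$. For regular $E$, the complex $\fo_E$ lies in degrees $\geq-m$. Hence there is a least integer $b\geq0$ such that
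$$\Eisb^\mu(E)\in\pD^{\geq-b}\quad\text{for all }\mu.$$

Apply $\sE$ to the triangle of Proposition \ref{length}. The middle term lies in $\pD^{\geq-d}$ by Proposition \ref{Artin}, and the third term lies in $\pD^{\geq-b-d+1}$. So the first term, which is $\Eisb^{\mu+\sigma}(E)[d]$, lies in $\pD^{\geq\min(-d,\,-b-d+2)}$. That is,
$$\Eisb^{\mu+\sigma}(E)\in\pD^{\geq\min(0,\,2-b)}\quad\text{for all }\mu.$$
By the minimality of $b$, this forces $b=0$.

The local system $E^{-1}$ is also regular, and $\BD\Eisb^\mu(E)\simeq\Eisb^\mu(E^{-1})$ because $\fpb$ is proper. So $\Eisb^\mu(E)$ is perverse. Next, $\Eis_!^\mu(E)$ is filtered by the $R_E^{-\lambda}\otimes\Eisb^{\mu+\lambda}(E)$, and these are perverse by Sect.~\ref{poly}. Finally, the higher $\Tor$'s vanish because the derived tensor product in Theorem \ref{main}(2) is perverse. \qed

\ssec{Proof of Proposition \ref{Artin}}
Let $S\to\Bun_G$ be a smooth map from an affine scheme, over which $\CP_G$ is trivialized at $x$. Let $Q\to S$ be the pull-back of $\BunBb^\mu$, and $Q^\circ\subset Q$ the locus with no defect at $x$. Evaluating the flag at $x$ gives a map
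$$f:Q^\circ\to S\times G/B.$$
It suffices to show that $f$ is affine. Indeed, $f_!$ is then left t-exact by Artin's theorem, and the direct image along $S\times G/B\to S$ lowers perverse degrees by at most $d$.

Let $\chi_i$ be fundamental weights, and $\CV_i=V^{\chi_i}_{\CP_G}$. Let $Q_i$ be the $S$-scheme of invertible subsheaves $\CL\subset\CV_i$ of degree $\langle\chi_i,\mu\rangle$. The map from $Q$ to the fiber product of the $Q_i$ over $S$ is proper and injective on points, hence finite.

The flag variety is covered by translates of the big cell. The preimage in $Q^\circ$ of such a translate is the locus in $Q$ where, for each $i$, a certain covector $\xi_i$ on the fiber of $\CV_i$ at $x$ is non-zero on $\CL_x$. So it suffices to show that this condition defines an affine open subscheme of $Q_i$.

Take a sufficiently ample line bundle $\mathcal M$ on $X$. Since $S$ is affine, we can embed $\CV_i$ as a subbundle of $\mathcal M^{\oplus r}$ so that the first component restricts to $\xi_i$ at $x$. On our open subscheme, the first component identifies $\CL$ with $\mathcal M(-D)$, where $D$ is an effective divisor on $X-x$ of a fixed degree $n$. The other components are sections of $\CO_X(D)$. Such data form a scheme that is affine over the affine scheme $S\times(X-x)^{(n)}$. The condition that $\CL$ lie in $\CV_i$ is closed. \qed

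\ssec{Proof of Proposition \ref{length}}
Let $\Gamma_x$ be the functor on $\CC$ that takes the $*$-stalks at the divisors $\lambda x$. It is continuous and symmetric monoidal. It is left adjoint to the symmetric monoidal functor that places a graded complex at these divisors. Hence $c$ induces a coaction of $\Gamma_x(\fO)$ on $\IC$.

We claim that the invariants of this coaction are $\CJ_x$. They agree with $\IC$ over the source of $\jmath_x$. Consider a point with defect $\lambda x+D$, where $x\notin D$. Up to shift, the stalk there is the component of weight $-\lambda$ of the invariants of $\bigoplus_{\lambda'}\fO_{\lambda'x+D}$. Since the coproduct factorizes, this comodule is cofree on $\fO_D$. So the stalk vanishes for $\lambda\neq0$, which proves the claim.

By \eqref{O is F}, the bar construction of the algebra $\Gamma_x(\Omega)$ is $\Gamma_x(\fO)$. As in Lemma \ref{Koszul}, it follows that $\CJ_x^\mu$ is filtered by the objects
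$$\Gamma_x(\Omega)^{-\lambda}\otimes\IC^\mu_{\lambda x},$$
with larger $\lambda$ occurring as subobjects. It remains to compute $\Gamma_x(\Omega)$. For a subquotient $N'$ of $\cN$ normalized by $\cT$, put $C(N')=\Gamma_x\fF(\bC(N'))$.

First let $N'$ be the root subgroup attached to $\alpha$. The bar construction of $C(N')$ is $\Gamma_x(\fO_\alpha)=\bigoplus_n\e[2n]$. A component of the coproduct of $\fO_\alpha$ is a map from $\omega_{X^{(n+n')}}$ to $\add_*\omega_{X^{(n)}\times X^{(n')}}$. Over disjoint divisors it is the factorization isomorphism, so it is a shift of the unit map $\e\to\add_*\e$. Therefore it is an isomorphism on the stalk at $(n+n')x$.

The cobar complex in weight $-n\alpha$ is thus a cube of isomorphisms, and it is acyclic for $n\geq2$. So $C(N')=\e\oplus\e[1]$, with the second summand in weight $-\alpha$.

Now let $N''\subset N'$ be a normal subgroup stable under $\cT$. Then
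$$\e\underset{\bC(N'/N'')}\otimes\bC(N')\simeq\bC(N''),$$
and $\Gamma_x\fF$ preserves this pushout. By Lemma \ref{Koszul}, $C(N')$ is filtered by the weight components of $C(N'/N'')\otimes C(N'')$.

Apply this along a central series of $\cN$ whose quotients are root subgroups. We find that $\Gamma_x(\Omega)^{-\lambda}$ is filtered by the complexes $\e[|\Psi|]$, one for each subset $\Psi\subset\Phi^+$ with sum $\lambda$. Every such $\lambda$ satisfies $\lambda\leq\sigma$. The subset $\Psi=\Phi^+$ is the only one with sum $\sigma$, and all the others have $|\Psi|\leq d-1$. \qed

\section{Perversity implies regularity}\label{nonreg}

\ssec{}
Assume that $E^\alpha$ is trivial. We will show that $\Eisb^{-n\alpha}(E)$ has a non-zero stalk at the trivial bundle, but that for large $n$ all nearby stalks have Euler characteristic zero.

\begin{lem}\label{nonzero}
For every $n\geq0$, the stalk of $\Eisb^{-n\alpha}(E)$ at the trivial $G$-bundle is non-zero.
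\end{lem}

\begin{proof}
Put $\lambda=n\alpha$. The stalk is $R\Gamma(Q,\mathcal G)$, where $Q$ is the fiber of $\BunBb^{-\lambda}$ over the trivial bundle, and $\mathcal G$ is the restriction of $\IC\otimes\fqb^*\CS(E)$. A point of $Q$ is a map $X\to G/B$ together with a defect divisor. The adjoint torus $T_{ad}$ acts on $Q$, and $\mathcal G$ is equivariant.

The fixed locus is a disjoint union of copies of $X^\lambda$, one for each $T$-fixed point of $G/B$. Bruhat coordinates show that the stabilizer of any other point is contained in the kernel of a root. Every root is part of a basis of the character lattice of $T_{ad}$, so it is non-zero in $H^2_{T_{ad}}(\on{pt},\e)$. The localization theorem therefore applies with coefficients in $\e$: restriction to the fixed locus is an isomorphism on equivariant cohomology after passing to the fraction field of $H^\bullet_{T_{ad}}(\on{pt},\e)$.

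On the copy of $X^\lambda$ that corresponds to $B$, the complex $\mathcal G$ is a shift of $\fO^{-\lambda}\otimes E^{[-\lambda]}$, by \eqref{strata}. Its equivariant structure is trivial, since it is a shifted cosheaf and $T_{ad}$ is connected. So if $R\Gamma(Q,\mathcal G)$ vanished, then $\fo_E^{-\lambda}$ would vanish too. But by \eqref{PBW}, $\fo_E^{-\lambda}$ has the non-zero direct summand $R\Gamma(X^{(n)},\omega)$.
\end{proof}

\ssec{Proof of Theorem \ref{perv}(2)}
Suppose first that $g\geq1$. The Euler characteristics of the stalks of $\Eisb^\mu(E)$ do not depend on $E$. Indeed, twisting by a local system of rank one does not change the Euler characteristic of a complex on a proper scheme; in context (b) this is a theorem of Deligne \cite{Il}. By \eqref{strata} and \eqref{PBW}, they do not depend on $\e$ either.

Since $g\geq1$, there is a regular local system $E'$ with coefficients in $\mathbb C$ in context (a), and in $\overline{\mathbb Q}_\ell$ in context (b). Let $U$ be a quasi-compact open neighbourhood of the trivial bundle. The functional equation of \cite[Sect.~2.2]{BG1} implies that $\Eisb^\mu(E')|_U=0$ for all but finitely many $\mu$; see \cite[Sect.~1.4]{BG2}.

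So for large $n$, all stalks of $\Eisb^{-n\alpha}(E)|_U$ have Euler characteristic zero. A perverse sheaf with this property is zero, as one sees at a generic point of its support. By Lemma \ref{nonzero}, $\Eisb^{-n\alpha}(E)$ is therefore not perverse.

If $g=0$, then $E$ is trivial and the trivial bundle is an open point of $\Bun_G$. For $n>0$, the stalk there is a shift of the intersection cohomology of an irreducible projective variety of positive dimension. It is not concentrated in one degree, so the complex is not perverse. \qed

\section{Integral coefficients}\label{int}

\ssec{}
Let $\BO$ be a discrete valuation ring in context (a), or the ring of integers of a finite extension of $\mathbb Q_\ell$ in context (b). Let $\BF$ be its residue field and $\mathbb K$ its fraction field. We take $\IC_\BO$ to be the intermediate extension for the usual perverse t-structure, and we consider representations that are free of finite rank over $\BO$.

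\begin{thm}\label{integral}
Theorems \ref{main} and \ref{Hecke} hold with $\BO$ in place of $\e$. If $E\otimes\BF$ is regular, then $R_E$ is a polynomial algebra over $\BO$, all $\Eis_!^\mu(E)$ and $\Eisb^\mu(E)$ are torsion-free perverse sheaves, and $\Tor_i^{R_E}(\BO,\Eis_!(E))=0$ for $i>0$.
\end{thm}

\begin{proof}
The perverse sheaf $\IC_\BO$ is torsion-free. So $\IC_\BO\otimes\BF$ is perverse, and it has $\IC_\BF$ as a subquotient. The Euler characteristics of its stalks are those of $\IC_{\mathbb K}$. By \eqref{strata} and \eqref{PBW}, they are also those of $\IC_\BF$. The remaining subquotients thus add up to a perverse sheaf whose stalks have Euler characteristic zero, so they vanish. Hence
$$\IC_\BO\otimes\BF\simeq\IC_\BF,$$
and the same holds on the Zastava spaces.

A constructible complex over $\BO$ satisfies a given bound on its degrees, for either t-structure, as soon as its reduction does. It follows that $\IC_\BO$ is self-dual and factorizes, and that $\fU$ is a sheaf with free stalks.

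Let ``sheaf'' now mean a sheaf with free stalks. All the degree estimates of Sects.~\ref{IC} and \ref{Hecke sect} then hold over $\BO$, because they hold over $\BF$. So the bialgebra structure and the maps $c$, $h_V$ and $\phi$ are defined over $\BO$. By uniqueness, they reduce to the corresponding maps over $\BF$. By Nakayama's lemma, $h_V$ and $\phi$ are isomorphisms. The arguments of Sect.~\ref{deform} now apply without change.

Finally, let $E\otimes\BF$ be regular. The complexes $R_E^{-\lambda}$ are perfect over $\BO$, and $R_E\otimes\BF$ is polynomial by Theorem \ref{perv}(1). So $R_E$ is flat and sits in degree $0$, and lifts of the generators make it a polynomial algebra. By the same theorem, the reductions of $\Eis_!^\mu(E)$ and $\Eisb^\mu(E)$ are perverse. A constructible complex with perverse reduction is perverse and torsion-free. The vanishing of the higher $\Tor$'s follows as before.
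\end{proof}

\end{document}
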